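\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{projthm}{Projection Theorem}
\newtheorem*{idemthm}{Idempotent Theorem}
\newtheorem*{digitthm}{Digit Theorem}
\newtheorem*{specthm}{Spectral Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rk*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Ess}{\mathcal E}
\newcommand{\End}{\operatorname{End}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\wF}{\widehat F}

\title[Primitive idempotents for permutation modules]
{Primitive idempotents in the endomorphism rings of Young permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

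\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic $p>0$ and let $\lambda$ be any
partition of $r$. We give a closed formula for a complete set of orthogonal
primitive idempotents of $S_K(\lambda)=\End_{K\Sigma_r}(M^\lambda)$, and we
identify the Young module cut out by each of them. The case $\lambda=(1^r)$
is the modular group algebra of the symmetric group. The idempotents are
indexed by triangular matrices, and their non-vanishing is decided one
$p$-adic digit at a time. The formula extends to all cellular algebras.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $p>0$, and let $\lambda$ be a partition
of $r$ with at most $n$ parts, where $n\geq2$. Write $M^\lambda$ for the
permutation module of $\Sigma_r$ on the cosets of the Young subgroup
$\Sigma_\lambda$. By \cite{James,Klyachko} it is a direct sum of Young
modules,
\[
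M^\lambda\simeq\textstyle\bigoplus_{\mu\geq\lambda}\,[M^\lambda:Y^\mu]\,Y^\mu ,
\]
where $\geq$ is the dominance order and $Y^\lambda$ occurs once. The
multiplicities are the $p$-Kostka numbers. To carry out this decomposition is
to write down primitive idempotents in
\[
S_K(\lambda)=\End_{K\Sigma_r}(M^\lambda)=1_\lambda S_K(n,r)1_\lambda ,
\]
where $S_K(n,r)$ is the Schur algebra. For $\lambda=(1^r)$ one is asking for
modular counterparts of Young's idempotents in $K\Sigma_r$.

Doty, Erdmann and Henke \cite{DEH} solved this problem for two-part
partitions in characteristic two, and Kochhar \cite{Kochhar} did so in
characteristic three. Both use the fact that $S_K(\lambda)$ is then
commutative. Other constructions in rank one are the modular Jones--Wenzl
idempotents \cite{BLS,MS} and Yoshii's idempotents for the Frobenius kernels
of $\mathsf{SL}_2$ \cite{Yoshii}. In higher rank, Jucys--Murphy elements give
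explicit idempotents \cite{Murphy,Mathas}, but in characteristic $p$ these
are usually not primitive. The formulas of Neunh\"offer and Scherotzke
\cite{NS} do give primitive idempotents, once the projective modules are
known.

Our main result is a formula for a complete set of orthogonal primitive
idempotents of $S_K(\lambda)$, for every $\lambda$ and every $p$. It has
coefficients in $\F_p$, and it needs no prior knowledge of simple modules,
projective modules or decomposition numbers. Everything is obtained from one
explicit polynomial $\Omega(t)$ with coefficients in $S_K(\lambda)$. For
instance, the constant term at infinity of $\Omega(t)^{-1}$, raised to a
large power of $p$, is a projection of $M^\lambda$ onto $Y^\lambda$. This is
a modular substitute for the extremal projector of \cite{AST}. In
characteristic zero such projections come from a positive definite form. Here
positivity is replaced by the fact that distinct powers of $t$ cannot cancel.

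The proofs are elementary, and several ingredients have precedents. Essential
monomials go back to Vinberg, see \cite{FFL}. Indeterminates take the place
of positivity in \cite{PP}, in another setting. The use of exterior powers to
separate eigenvalues is that of Gantmacher and Krein \cite{GK}.

We should say what is not achieved. The formula is not an efficient
algorithm. Also, like the formula of \cite{DEH}, it produces some zero
elements. We determine which ones, but at each $p$-adic digit the answer is a
rank condition on an explicit integer matrix. We do not evaluate these ranks
in general; doing so would determine all decomposition numbers of Schur
algebras.

\section{Main Results}\label{sec2}

\subsection{Notation}
Let $\M$ be the set of strictly upper triangular $n\times n$ matrices
$A=(a_{ij})$ with non-negative integer entries. With
$\epsilon_1,\dots,\epsilon_n$ the standard basis of $\Z^n$, put
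\[
\lambda^A=\lambda+\sum_{i<j}a_{ij}(\epsilon_i-\epsilon_j),\qquad
h(A)=\sum_{i<j}(j-i)\,a_{ij}.
\]
Write $A=\sum_kp^kA_k$, where the $A_k$ have entries less than $p$. Let
$N=\binom n2$, and number the pairs $i<j$ in any way as
$\iota(i,j)=0,\dots,N-1$. Interleaving the digits of the entries gives a
bijection from $\M$ to the non-negative integers,
\[
z(A)=\sum_{k\geq0}\sum_{i<j}(A_k)_{ij}\,p^{kN+\iota(i,j)} .
\]
It is strictly increasing in each entry of $A$.

Fix a power $q$ of $p$ with $q>r!$. Let $\M_q$ be the set of $A\in\M$ with
entries less than $q$, or equivalently with $z(A)<q^N$. For $A\in\M_q$ define
\[
\pi(A)=2\bigl(q^Nh(A)-z(A)\bigr).
\]
Then
\begin{equation}\label{eq:pi}
\begin{gathered}
\text{$\pi$ is injective, its values are even, $\pi(0)=0$,}\\
\text{and $h(A)<h(A')$ implies $\pi(A)<\pi(A')$.}
\end{gathered}
\end{equation}

Let $u(x)$ be the upper unitriangular matrix with indeterminate entries
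$x_{ij}$, and put $x^A=\prod x_{ij}^{a_{ij}}$.

\subsection{The matrices $B_\mu$}
Let $d_i$ denote the leading principal minor of size $i$. For a partition
$\mu$ with at most $n$ parts, define integers $B_\mu(A,A')$ by
\[
\sum_{A,A'\in\M}B_\mu(A,A')\,x^Ay^{A'}
=\prod_{i=1}^{n-1}d_i\bigl(u(x)\,u(y)^{\mathsf T}\bigr)^{\mu_i-\mu_{i+1}} .
\]
Call $A$ \emph{$\mu$-essential} if, modulo $p$, row $A$ of $B_\mu$ is not in
the span of the rows $A'$ with $z(A')<z(A)$.

For $n=2$ the product is $(1+xy)^{\mu_1-\mu_2}$. If
$m=\lambda_1-\lambda_2$, $a_{12}=g$ and $\mu=\lambda^A$, then $A$ is
$\mu$-essential precisely when $\binom{m+2g}{g}\neq0$ modulo $p$. This is the
criterion of \cite{Henke,DEH}. Lucas' theorem for this binomial coefficient
has the following generalisation. Write $\mu=\sum_kp^k\mu(k)$, where the
$\mu(k)$ are $p$-restricted partitions with at most $n$ parts.

\begin{digitthm}
A matrix $A$ is $\mu$-essential if and only if $A_k$ is $\mu(k)$-essential
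for every $k$.
\end{digitthm}

So for given $n$ and $p$ one finite table settles all degrees $r$.

\subsection{The elements $b(A)$}
Let $E=K^n$, so that $S_K(n,r)=\End_{K\Sigma_r}(E^{\otimes r})$. The space
$E^{\otimes r}$ has a basis of words in the letters $1,\dots,n$, and the
words of weight $\lambda$ span $M^\lambda$. Transposition in this basis is an
anti-automorphism $\xi\mapsto\xi^*$ of $S_K(n,r)$. Define
$\xi_A\in S_K(n,r)$ by
\[
u(x)^{\otimes r}=\sum_{A\in\M}x^A\xi_A .
\]
Thus $\xi_A$ sends a word to the sum of the words obtained from it by
changing, simultaneously for all $i<j$, exactly $a_{ij}$ letters $j$ into
$i$. It maps weight $\lambda$ to weight $\lambda^A$, and it is zero unless
$A\in\M_q$. Put
\[
b(A)=1_\lambda\xi_A^*\xi_A1_\lambda,\qquad
\Omega(t)=\sum_{A\in\M_q}t^{\pi(A)}b(A),\qquad
\Theta=\Omega(t)\,\Omega(s),
\]
where $s$ and $t$ are indeterminates.

For $n=2$ the $b(A)$ are the basis elements
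$1_\lambda f^{(a)}e^{(a)}1_\lambda$ of \cite{DEH}. For $\lambda=(1^r)$ and
$n=r$, the non-zero $b(A)$ correspond to the maps
$\varphi:\{1,\dots,r\}\to\{1,\dots,r\}$ with $\varphi(j)\leq j$ for all $j$,
and $b(A)$ is the sum of the permutations $w$ with $\varphi w=\varphi$.

\subsection{Construction of primitive idempotents}
We expand rational functions at infinity, in the fields
\[
F=K((s^{-1})),\qquad \wF=F((t^{-1})).
\]
The \emph{constant term} $\CT(f)\in K$ of $f\in\wF$ is the coefficient of
$s^0$ in the coefficient of $t^0$. It extends to a $K$-linear map
$S_K(\lambda)\otimes\wF\to S_K(\lambda)$.

\begin{projthm}
The element $\Omega(t)$ is invertible over $K(t)$, and
\[
\bigl(\CT\,\Omega(t)^{-1}\bigr)^q
\]
is a primitive idempotent of $S_K(\lambda)$. Its image on $M^\lambda$ is
isomorphic to $Y^\lambda$.
\end{projthm}

We will see that $\Theta+t^a$ is invertible for every odd integer $a$. For
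$A\in\M_q$ define
\begin{equation}\label{eq:main}
\begin{gathered}
c_A=\CT\left(\frac{\Theta}{\Theta+t^{\pi(A)-1}}
            -\frac{\Theta}{\Theta+t^{\pi(A)+1}}\right),\\[4pt]
e_A=c_A^{\,q}\Bigl(\sum_{A'\in\M_q}c_{A'}^{\,q}\Bigr)^{q-1}.
\end{gathered}
\end{equation}
These elements have coefficients in $\F_p$. Our main result is the following.

\begin{idemthm}
For every $\lambda$ and every $p$:
\begin{itemize}
\item[(a)] The non-zero $e_A$ form a complete set of orthogonal primitive
idempotents of $S_K(\lambda)$.
\item[(b)] We have $e_A\neq0$ if and only if $\mu=\lambda^A$ is a partition
and $A$ is $\mu$-essential.
\item[(c)] In that case $e_AM^\lambda\simeq Y^\mu$.
\end{itemize}
\end{idemthm}

For $n=2$ the algebra is commutative, so its primitive idempotents are
unique. Hence the $e_A$ are the idempotents of \cite{DEH} when $p=2$, and
those of \cite{Kochhar} when $p=3$.

\begin{ex}
Let $\lambda=(1,1,1)$, and write $[ij]$ for a matrix unit. The matrix $A=0$
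is $\lambda$-essential for every $p$. For $\mu=(2,1)$ the matrices with
$\lambda^A=\mu$ are $[13]$ and $[12]+[23]$, and the corresponding part of
$B_\mu$ is $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$.
For $\mu=(3)$ the only one with a non-zero row is $[12]+[13]$, and its
diagonal entry is $6$. So \eqref{eq:main} gives three primitive idempotents
of $K\Sigma_3$ for $p=2$, two for $p=3$, and four for $p\geq5$.
\end{ex}

\subsection{Young modules as eigenspaces}
The reason behind \eqref{eq:main} is that the single element $\Theta$
decomposes $M^\lambda$ completely. By the degree of an element of $\wF$ we
mean its degree in $t$.

\begin{specthm}
All eigenvalues of $\Theta$ on $M^\lambda\otimes\wF$ lie in $\wF$. There is
exactly one of degree $\pi(A)$ for each $A$ with $e_A\neq0$, and there are no
others. Its generalised eigenspace is isomorphic to
$Y^{\lambda^A}\otimes\wF$.
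\end{specthm}

The Digit Theorem is proved in Section~\ref{sec6}. The other three theorems
are proved in Section~\ref{sec7}, except that their images are identified
with Young modules in Section~\ref{sec8}.

\section{The action of $b(A)$ on the simple modules}\label{sec3}

We use the following standard facts, see \cite[Chapters 3, 5 and 6]{Green}
and \cite[II.2]{Jantzen}. The simple $S_K(n,r)$-modules $L(\mu)$ are labelled
by the partitions $\mu$ of $r$ with at most $n$ parts. They are defined over
$\F_p$ and are absolutely irreducible, so statements about them may be
checked over an algebraic closure of $K$.
\begin{itemize}
\item[(i)] The weight space $L(\mu)_\mu$ is a line $Kv_\mu$, and every weight
of $L(\mu)$ is dominated by $\mu$. The vector $v_\mu$ is fixed by the upper
unitriangular group and generates $L(\mu)$ under the lower unitriangular
group.
\item[(ii)] There is a non-degenerate symmetric bilinear form on $L(\mu)$
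with $\langle\xi v,w\rangle=\langle v,\xi^*w\rangle$ and
$\langle v_\mu,v_\mu\rangle=1$. Distinct weight spaces are orthogonal.
\item[(iii)] The non-zero spaces $L(\mu)_\lambda=1_\lambda L(\mu)$ are the
simple $S_K(\lambda)$-modules, each occurring once. So if $J$ is the radical
of $S_K(\lambda)$, then $S_K(\lambda)/J\simeq\prod_\mu\End_K(L(\mu)_\lambda)$.
\end{itemize}

Put $v_A=\xi_A^*v_\mu\in L(\mu)$. This is a weight vector, and
$u(x)^{\mathsf T}v_\mu=\sum_Ax^Av_A$. By (i) the $v_A$ span $L(\mu)$.

\begin{lem}\label{lem:gram}
We have $\langle v_A,v_{A'}\rangle=B_\mu(A,A')$ in $K$. Hence $A$ is
$\mu$-essential if and only if $v_A$ is not in the span of the $v_{A'}$ with
$z(A')<z(A)$.
\end{lem}

\begin{proof}
Suppose $g=u_1^{\mathsf T}Du_2$ with $u_1,u_2$ upper unitriangular and $D$
diagonal. Then $\langle v_\mu,gv_\mu\rangle=\langle v_\mu,Dv_\mu\rangle$ and
$d_i(g)=d_i(D)$. Therefore
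\[
\langle v_\mu,gv_\mu\rangle=\prod_{i=1}^nd_i(g)^{\mu_i-\mu_{i+1}},
\qquad\mu_{n+1}=0 .
\]
Such $g$ are dense, so this holds for all $g$. Take $g=u(x)u(y)^{\mathsf T}$,
which has determinant one, and compare coefficients. This proves the first
claim. The $v_A$ span and the form is non-degenerate, so the rows of the Gram
matrix satisfy the same linear relations as the $v_A$.
\end{proof}

\begin{prop}\label{prop:action}
Let $V=L(\mu)_\lambda$ be non-zero, and let
$\A=\{A\in\M_q:\lambda^A=\mu\}$.
\begin{itemize}
\item[(a)] The form is non-degenerate on $V$, and every $b(A)$ is
self-adjoint.
\item[(b)] The vectors $v_A$ with $A\in\A$ span $V$. For $A\in\A$ and
$v\in V$ we have $b(A)v=\langle v_A,v\rangle\,v_A$.
\item[(c)] If $A\notin\A$ and $b(A)V\neq0$, then $\pi(A)<\pi(A')$ for all
$A'\in\A$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from (ii). The vector $v_A$ has weight $\lambda$ exactly
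when $\lambda^A=\mu$, which gives the first claim in (b). For such $A$ the
vector $\xi_Av$ lies in $Kv_\mu$. So
$\xi_Av=\langle v_\mu,\xi_Av\rangle v_\mu=\langle v_A,v\rangle v_\mu$, and we
apply $\xi_A^*$.

In (c), $\lambda^A$ is a weight of $L(\mu)$ other than $\mu$, so $\mu$
strictly dominates it. Now $h(A)$ is the sum of all partial sums of
$\lambda^A-\lambda$. Hence $h(A)<h(A')$, and \eqref{eq:pi} applies.
\end{proof}

\section{The leading terms of $\Omega(t)$}\label{sec4}

In this section and the next we fix $V$ and $\A$ as in
Proposition~\ref{prop:action}. Let $W$ be a $K$-subspace of $V$, of dimension
$c$. For $A\in\A$ let $\phi_A$ be the restriction of $\langle v_A,-\rangle$
to $W$. These functionals span $W^*$. Call $A\in\A$ a \emph{pivot} for $W$ if
$\phi_A$ is not in the span of the $\phi_{A'}$ with $\pi(A')>\pi(A)$. There
are exactly $c$ pivots $C_1,\dots,C_c$, and their functionals form a basis of
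$W^*$. Let $w_1,\dots,w_c$ be the dual basis of $W$.

\begin{lem}\label{lem:lead}
For $1\leq i\leq c$ we have
\[
\Omega(t)\,w_i\ \in\ t^{\pi(C_i)}\bigl(v_{C_i}+t^{-1}V[t^{-1}]\bigr).
\]
\end{lem}

\begin{proof}
By Proposition~\ref{prop:action}(b), $b(C_i)w_i=v_{C_i}$. Since $\pi$ is
injective, it remains to show that $b(A)w_i=0$ whenever $\pi(A)>\pi(C_i)$.
For $A\notin\A$ this is Proposition~\ref{prop:action}(c). For $A\in\A$, the
functional $\phi_A$ is a combination of the $\phi_{C_j}$ with
$\pi(C_j)\geq\pi(A)$. All these have $j\neq i$, so $\phi_A(w_i)=0$.
\end{proof}

We apply the lemma twice. First take $W=V$. Let $A_1,\dots,A_d$ be the pivots
for $V$, numbered so that the integers $\pi_i=\pi(A_i)$ decrease. The vectors
$v_i=v_{A_i}$ form a basis of $V$. Let $v_1',\dots,v_d'$ be the dual basis
with respect to the form.

The function $h$ is constant on $\A$, so $\pi$ reverses the order given by
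$z$ on $\A$. Also, vectors of different weights are independent. By
Lemma~\ref{lem:gram}, therefore,
\begin{equation}\label{eq:ess}
A_1,\dots,A_d\ \text{ are exactly the $\mu$-essential $A$ with }\lambda^A=\mu .
\end{equation}

\begin{cor}\label{cor:inv}
There is $Z\in\End_K(V)[t^{-1}]$ with $Z\equiv1$ modulo $t^{-1}$ such that
$\Omega(t)v_i'=t^{\pi_i}Zv_i$ for all $i$. In particular $\Omega(t)$ is
invertible on $V\otimes K((t^{-1}))$, and its inverse has entries in
$t^{-\pi_d}K[[t^{-1}]]$.
\end{cor}

\begin{proof}
The first claim is Lemma~\ref{lem:lead}. The inverse of $\Omega(t)$ is
$Z^{-1}$, which has entries in $K[[t^{-1}]]$, followed by the map
$v_i\mapsto t^{-\pi_i}v_i'$.
\end{proof}

The second application is our substitute for positivity. Define a symmetric
bilinear form on $V\otimes F$ by
\[
H(v,w)=\langle\Omega(s)v,w\rangle .
\]

\begin{cor}\label{cor:aniso}
For every $K$-subspace $W$ of $V$, the form $H$ is non-degenerate on
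$W\otimes F$. The $H$-orthogonal projection $\Pi_W$ of $V\otimes F$ onto
$W\otimes F$ has entries in $K[[s^{-1}]]$.
\end{cor}

\begin{proof}
Put $\psi_i=s^{-\pi(C_i)}H(w_i,-)$. By Lemma~\ref{lem:lead} this functional
has coefficients in $K[s^{-1}]$ and is congruent to
$\langle v_{C_i},-\rangle$ modulo $s^{-1}$. So the matrix
$\Psi=(\psi_i(w_j))$ is congruent to the identity, and it is invertible over
$K[[s^{-1}]]$. This proves non-degeneracy. The projection is
$v\mapsto\sum_{i,j}(\Psi^{-1})_{ji}\,\psi_i(v)\,w_j$.
\end{proof}

\section{The eigenvalues of $\Theta$}\label{sec5}

Let $O=F[[t^{-1}]]$ and $V_O=V\otimes O$. In this section `reduction' means
reduction modulo $t^{-1}$. For $0\leq c\leq d$ let $W_c$ be the span of
$v_1,\dots,v_c$, and write $\Pi_c=\Pi_{W_c}$.

\begin{prop}\label{prop:spec}
On $V\otimes\wF$ the element $\Theta$ has $d$ distinct eigenvalues
$\theta_1,\dots,\theta_d\in\wF$, where $\theta_i$ has degree $\pi_i$. Let
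$P_c$ be the projection onto the sum of the first $c$ eigenspaces, along the
others. Then $P_c$ has entries in $O$, and its reduction is $\Pi_c$.
\end{prop}

\begin{proof}
(a) We have $\Omega(s)v=\sum_iH(v_i,v)\,v_i'$. So by
Corollary~\ref{cor:inv},
\[
\Theta v=Z\sum_{i=1}^dt^{\pi_i}H(v_i,v)\,v_i .
\]
Fix $1\leq c\leq d$, and put
\[
\omega=v_1\wedge\dots\wedge v_c,\qquad
\eta=H(v_1,-)\wedge\dots\wedge H(v_c,-).
\]
Among all sums of $c$ of the $\pi_i$, the sum $\pi_1+\dots+\pi_c$ is strictly
the largest. Hence the operator
\[
T=t^{-(\pi_1+\dots+\pi_c)}\,\textstyle\bigwedge^c\Theta
\]
preserves $\bigwedge^cV_O$, and its reduction is the rank one map
$\alpha\mapsto\eta(\alpha)\,\omega$. This map has trace
$\eta(\omega)=\det(H(v_i,v_j))_{i,j\leq c}$, which is non-zero by
Corollary~\ref{cor:aniso}.

So the trace of $\bigwedge^c\Theta$ has degree exactly $\pi_1+\dots+\pi_c$.
These traces are, up to sign, the coefficients of the characteristic
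polynomial of $\Theta$. Its Newton polygon therefore has $d$ segments of
length one, with distinct slopes. Since $\wF$ is complete, the polynomial
splits over $\wF$ and its roots have degrees $\pi_1,\dots,\pi_d$; see
\cite[II.6]{Neukirch}.

(b) Let $X$ and $X'$ be the image and the kernel of $P_c$. Then $X\cap V_O$
is a direct summand of $V_O$ of rank $c$. The wedge product of a basis of it
has non-zero reduction, and it is an eigenvector of $T$ whose eigenvalue is a
unit of $O$. Its reduction thus lies in the image of the reduction of $T$,
and so is a multiple of $\omega$. Hence $X\cap V_O$ reduces to $W_c\otimes F$.

Apply the same argument to the transpose of $\Theta$ and the annihilator of
$X'$, on which the eigenvalues are again $\theta_1,\dots,\theta_c$. It shows
that the integral part of this annihilator reduces to the span of the
$H(v_i,-)$ with $i\leq c$. So $X'\cap V_O$ reduces to the $H$-orthogonal
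space of $W_c\otimes F$.

The two reductions are complementary, by Corollary~\ref{cor:aniso}.
Nakayama's lemma gives $V_O=(X\cap V_O)\oplus(X'\cap V_O)$, and the claims on
$P_c$ follow.
\end{proof}

Let $\overline\Pi_c\in\End_K(V)$ be the constant term of $\Pi_c$.

\begin{cor}\label{cor:ct}
The maps $\overline\Pi_i-\overline\Pi_{i-1}$, for $1\leq i\leq d$, are
orthogonal idempotents of rank one with sum $1$. If $a$ is odd, then
$\Theta+t^a$ is invertible on $V\otimes\wF$, and
\[
\CT\,\frac{\Theta}{\Theta+t^a}=\overline\Pi_c,
\qquad\text{where } c=\#\{i:\pi_i>a\}.
\]
\end{cor}

\begin{proof}
The $P_i-P_{i-1}$ are orthogonal idempotents of rank one with sum $1$. By
Proposition~\ref{prop:spec} and Corollary~\ref{cor:aniso} we may reduce them
modulo $t^{-1}$ and then modulo $s^{-1}$. Both steps are ring homomorphisms.
Both preserve ranks, since the image of an idempotent matrix over a local
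ring is a free direct summand.

The $\pi_i$ are even, so $\theta_i+t^a\neq0$, and
\[
\frac{\Theta}{\Theta+t^a}
=\sum_{i=1}^d\frac{\theta_i}{\theta_i+t^a}\,(P_i-P_{i-1}).
\]
The $i$-th coefficient lies in $O$. It reduces to $1$ if $\pi_i>a$, and to
$0$ if $\pi_i<a$. So the sum reduces to $\Pi_c$.
\end{proof}

\section{Analysis of the matrices $B_\mu$}\label{sec6}

In this section we prove the Digit Theorem. We may take $K$ algebraically
closed. Let $\Ess(\mu)$ be the set of $\mu$-essential matrices. By
Lemma~\ref{lem:gram} it has $\dim L(\mu)$ elements. Consider the space of
polynomials
\[
\mathcal L(\mu)=\Bigl\{\,\sum_A\phi(v_A)\,x^A:\ \phi\in L(\mu)^*\Bigr\}.
\]
The \emph{initial exponent} of a non-zero polynomial is the exponent $A$
occurring in it for which $z(A)$ is least. By Lemma~\ref{lem:gram},
$\Ess(\mu)$ is the set of initial exponents of elements of $\mathcal L(\mu)$.
Call a matrix \emph{small} if its entries are less than $p$, or equivalently
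if $z<p^N$.

\begin{lem}\label{lem:small}
If $\mu$ is $p$-restricted, then every matrix in $\Ess(\mu)$ is small.
\end{lem}

\begin{proof}
By Curtis' theorem \cite[II.3.15]{Jantzen}, $L(\mu)$ is irreducible for the
first Frobenius kernel. So it is generated from $v_\mu$ by the distribution
algebra of the first Frobenius kernel of the lower unitriangular group. This
algebra has a basis dual to the monomials $x^A$ with $A$ small, and that
basis acts by the $\xi_A^*$. Thus the $v_A$ with $A$ small span $L(\mu)$.
These matrices precede all others in the order given by $z$.
\end{proof}

\begin{lem}\label{lem:prod}
Let $f$ and $g$ have initial exponents $B$ and $C$, with $B$ small. Then
$f(x)g(x^p)$ has initial exponent $B+pC$.
\end{lem}

\begin{proof}
Let $B'$ occur in $f$ and $C'$ in $g$. Write $B'=B_0'+pB''$ with $B_0'$
small. Then
\[
z(B'+pC')=z(B_0')+p^Nz(B''+C'),\qquad z(B''+C')\geq z(C')\geq z(C).
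\]
If $z(B''+C')>z(C)$, then $z(B'+pC')>z(B+pC)$, because $z(B)<p^N$. Otherwise
$B''=0$ and $C'=C$. In that case $z(B'+pC)\geq z(B+pC)$, with equality only
for $B'=B$. So $B+pC$ is the least exponent which can occur, and it arises
from just one pair $(B',C')$.
\end{proof}

\begin{proof}[Proof of the Digit Theorem]
Write $\mu=\mu(0)+p\nu$. By Steinberg's theorem \cite[II.3.17]{Jantzen},
$L(\mu)$ is the tensor product of $L(\mu(0))$ with the Frobenius twist of
$L(\nu)$. So $\mathcal L(\mu)$ contains $f(x)g(x^p)$ for all
$f\in\mathcal L(\mu(0))$ and $g\in\mathcal L(\nu)$. Lemmas~\ref{lem:small}
and~\ref{lem:prod} give
\[
\Ess(\mu)\supseteq\{B+pC:\ B\in\Ess(\mu(0)),\ C\in\Ess(\nu)\}.
\]
The matrices $B+pC$ are distinct, as $B$ is small. Their number is
$\dim L(\mu(0))\cdot\dim L(\nu)=\dim L(\mu)$, so equality holds. The theorem
follows by induction on the size of $\mu$, starting from $\Ess(0)=\{0\}$.
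\end{proof}

\section{The proofs of the main theorems}\label{sec7}

Write $S=S_K(\lambda)$. We have $\dim S\leq r!<q$, so $J^q=0$. An element of
$S\otimes\wF$ which is invertible on every $V\otimes\wF$ is invertible, since
$J\otimes\wF$ is nilpotent. By Corollaries~\ref{cor:inv} and~\ref{cor:ct}
this applies to $\Omega(t)$ and to $\Theta+t^a$ for odd $a$. The map $\CT$ is
$K$-linear, so it commutes with each representation $S\to\End_K(V)$.

If $c\in S$ is idempotent modulo $J$, then $c^{2q}-c^q=(c^2-c)^q=0$. So $c^q$
is an idempotent, and it is congruent to $c$. It is zero if $c\in J$. It is
primitive if $c$ has rank one on one simple module and kills the others.

\subsection{Proof of the Projection Theorem}
On the line $L(\lambda)_\lambda$ every $b(A)$ with $A\neq0$ is zero, so
$\Omega(t)$ acts as $1$. Let $V=L(\mu)_\lambda\neq0$ with $\mu\neq\lambda$.
Then $A_d\neq0$, so $\pi_d>0$, and the constant term of $\Omega(t)^{-1}$
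kills $V$ by Corollary~\ref{cor:inv}. Hence $(\CT\,\Omega(t)^{-1})^q$ is a
primitive idempotent which is non-zero on $L(\lambda)$. Its image is
identified by Lemma~\ref{lem:young} below.\hfill$\Box$

\subsection{Proof of the Idempotent Theorem}
Let $V$ be a simple module. By Corollary~\ref{cor:ct}, $c_A$ acts on $V$ as
$\overline\Pi_i-\overline\Pi_{i-1}$ if $\pi(A)=\pi_i$, that is if $A=A_i$. It
acts as zero if $A$ is not a pivot for $V$. The sets $\A$ of different simple
modules are disjoint. So modulo $J$ the $c_A$ are orthogonal idempotents with
sum $1$, each of them zero or primitive. By \eqref{eq:ess}, $c_A\notin J$
exactly when $\mu=\lambda^A$ is a partition and $A$ is $\mu$-essential. In
that case $c_A$ is non-zero on $L(\mu)$.

Put $\varepsilon_A=c_A^{\,q}$ and $\sigma=\sum_A\varepsilon_A$. Then
$\sigma\in1+J$, so $\sigma^q=1$ and $e_A=\varepsilon_A\sigma^{-1}$. The right
ideal $\sum_A\varepsilon_AS$ contains the unit $\sigma$, so it equals $S$.
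Each $\varepsilon_AS$ is a projective cover of $c_A(S/J)$, and $S/J$ is the
direct sum of the modules $c_A(S/J)$. Hence
$\sum_A\dim\varepsilon_AS=\dim S$, and so
\[
S=\textstyle\bigoplus_A\varepsilon_AS .
\]
The components of $1$ in this decomposition are the
$\varepsilon_A\sigma^{-1}=e_A$. They are therefore orthogonal idempotents
with sum $1$, and $e_A\equiv c_A$ modulo $J$. This proves (a) and (b). Part
(c) follows from Lemma~\ref{lem:young}.\hfill$\Box$

\subsection{Proof of the Spectral Theorem}
The $S$-module $M^\lambda$ is faithful, so every simple module is a
composition factor of it. The eigenvalues of $\Theta$ are thus those listed
in Proposition~\ref{prop:spec}, for all $V$. As $\pi$ is injective, there is
exactly one of degree $\pi(A)$ for each $A$ with $e_A\neq0$.

The projection onto its generalised eigenspace is a polynomial in $\Theta$.
It has rank one on $L(\lambda^A)_\lambda\otimes\wF$ and kills the other simple
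modules. So it is a primitive idempotent of $S\otimes\wF$ which is associated
with $e_A$, and its image is isomorphic to
$e_AM^\lambda\otimes\wF$.\hfill$\Box$

\medskip
The polynomial $\Omega(t)$ is defined over $\Z$. Its analysis used only
\eqref{eq:pi}, apart from the description \eqref{eq:ess} of the pivots. So a
single choice of $\pi$ serves for all primes in the following statement.

\begin{cor}
Let $\chi(X)\in\Z[t][X]$ be the characteristic polynomial of $\Omega(t)$ on
the $\lambda$-weight space of the integral Weyl module $\Delta(\nu)$. For
every prime $\ell$, the decomposition number $[\Delta(\nu):L(\lambda)]$ in
characteristic $\ell$ is the multiplicity of $X=1$ as a root of $\chi$ modulo
$\ell$.
\end{cor}

\begin{proof}
Characteristic polynomials multiply along a composition series. The factor
from $L(\lambda)_\lambda$ is $X-1$. On any other simple module
$\Omega(t)^{-1}\equiv0$ modulo $t^{-1}$, so $1$ is not an eigenvalue.
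\end{proof}

\section{The correspondence between idempotents and Young modules}\label{sec8}

The following lemma is well known. We include its short proof.

\begin{lem}\label{lem:young}
Let $e\in S_K(\lambda)$ be a primitive idempotent with $eL(\mu)\neq0$. Then
$eM^\lambda\simeq Y^\mu$.
\end{lem}

\begin{proof}
Two primitive idempotents of $S_K(n,r)$ have isomorphic images on
$E^{\otimes r}$ if and only if they are associated. This holds if and only if
they are non-zero on the same simple module.

Since $1_\mu L(\mu)\neq0$, some primitive idempotent $e'\in S_K(\mu)$ is
non-zero on $L(\mu)$. Its image is $Y^\nu$ for some $\nu\geq\mu$. As $Y^\nu$
is a summand of $M^\nu$, the idempotent $e'$ is associated with one in
$S_K(\nu)$. So $L(\mu)_\nu\neq0$, which forces $\nu=\mu$. Finally, $e$ is
associated with $e'$.
\end{proof}

This completes the proofs of the theorems in Section~\ref{sec2}.

In \cite{DEH} the same idempotents serve for an infinite family of degrees.
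The corresponding statement holds here. Let $\delta=(1^n)$, and let
$j:M^\lambda\to M^{\lambda+\delta}$ be the injection given by tensoring with
the alternating sum of the words of weight $\delta$.

\begin{prop}
Choose $q>(r+n)!$, and use this $q$ for both $\lambda$ and $\lambda+\delta$.
Then $e_A\circ j=j\circ e_A$ for all $A\in\M_q$.
\end{prop}

\begin{proof}
The matrices $u(x)$ and $u(x)^{\mathsf T}$ have determinant one, so they fix
the alternating sum. Hence $j$ intertwines each $b(A)$, and therefore
$\Theta$. Inverses, constant terms, sums and products all preserve this
property.
\end{proof}

\section{Cellular algebras}

Let $R$ be a cellular algebra over an arbitrary field $K$, in the sense of
Graham and Lehrer \cite{GL}. Write its cellular basis as $C^\mu_{ST}$ with
$S,T\in\mathcal T(\mu)$. We order the poset so that, for each $\mu$, the
$C^\nu_{ST}$ with $\nu\geq\mu$ span an ideal.

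Give the elements $T$ of the disjoint union of the sets $\mathcal T(\mu)$
distinct even integers $\pi(T)$, such that $\pi(S)<\pi(T)$ whenever
$S\in\mathcal T(\nu)$, $T\in\mathcal T(\mu)$ and $\nu<\mu$. Put
\[
\Omega(t)=\sum_\mu\sum_{T\in\mathcal T(\mu)}t^{\pi(T)}C^\mu_{TT},
\]
and define $\Theta$ and $c_T$ as in Section~\ref{sec2}. With $m=\dim R$, let
\[
\varepsilon_T=\sum_{i=m}^{2m-1}\binom{2m-1}{i}\,c_T^{\,i}\,(1-c_T)^{2m-1-i}.
\]

\begin{thm}
The non-zero elements $\varepsilon_T\bigl(\sum_S\varepsilon_S\bigr)^{-1}$
form a complete set of orthogonal primitive idempotents of $R$.
\end{thm}

\begin{proof}
By \cite[\S\S2--3]{GL}, the simple $R$-modules are the non-zero quotients $V$
of the cell modules by the radicals of their forms, and they are absolutely
irreducible. Let $V$ have label $\mu$, and let $v_T\in V$ be the image of the
basis vector indexed by $T\in\mathcal T(\mu)$. Each $C^\nu_{SS}$ is
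self-adjoint on $V$, and it kills $V$ unless $\nu\leq\mu$. Moreover
$C^\mu_{TT}v=\langle v_T,v\rangle v_T$.

So Proposition~\ref{prop:action} holds with $\A=\mathcal T(\mu)$. Apart from
\eqref{eq:ess}, Sections~\ref{sec4} and~\ref{sec5} use only that proposition
and the fact that $\pi$ is injective and even. Hence, modulo the radical, the
$c_T$ are orthogonal idempotents with sum $1$, each zero or primitive.

The polynomial in $X$ which defines $\varepsilon_T$ is congruent to $0$
modulo $X^m$ and to $1$ modulo $(1-X)^m$. So $\varepsilon_T$ is an idempotent
congruent to $c_T$. We conclude as in the proof of the Idempotent Theorem.
\end{proof}

\begin{rk*}
The theorem applies in particular to Hecke algebras of type $A$ at roots of
unity, and to Ariki--Koike, Brauer and Temperley--Lieb algebras, for all
parameters and over any field.
\end{rk*}

\end{document}
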